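\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Rb}{\mathbb{R}}

\begin{document}
\title{Directed Information as Energy: Zero-Delay Communication and Control over the White Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Directed information bounds from below the channel resources needed to track or control a process in real time. The bound is known to be tight for specially matched sources and channels. Here it is shown to be tight for arbitrary sources on the continuous-time white Gaussian channel with feedback and an expected energy constraint. Every causal policy, in every closed loop, can be implemented exactly over this channel, and the least energy required is twice its directed information. As a consequence, the optimal zero-delay distortion of any source equals its nonanticipative distortion--rate function, and a parallel result holds for controlled nonlinear diffusions. The optimum is then found in single-letter form for L\'evy sources under general difference distortions, and for a class of Markov chains. For Brownian motion it is the ground state energy of a Schr\"odinger operator. In particular, the infimal power that keeps the tracking error of a standard Brownian motion inside a domain at all times is four times the principal Dirichlet eigenvalue of the domain.
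\end{abstract}

\begin{IEEEkeywords}
Causal estimation, continuous time, directed information, feedback, Fisher information, Gaussian channel, networked control, nonanticipative rate--distortion function, zero-delay coding.
\end{IEEEkeywords}

\section{Introduction}

Massey's directed information \cite{Massey} measures the information that one random sequence causally conveys to another; see \cite{Tsur} for a recent survey. Weissman, Kim, and Permuter \cite{WKP} defined it for continuous-time processes and gave it two operational meanings. On Gaussian and Poisson channels it is a causal estimation error, in line with the theorems of Duncan \cite{Duncan} and of Kadota, Zakai, and Ziv \cite{KZZ}. For a class of stationary channels, its largest rate is the feedback capacity. Continuous-time Gaussian feedback channels were studied further in \cite{LiuHan,SuHanShamai}. The first meaning is tied to particular channels, and the second requires unbounded decoding delay. Neither tells us what directed information buys for a general pair of processes in real time.

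That question goes back to the nonanticipatory $\eps$-entropy of Gorbunov and Pinsker \cite{GP}, and it is central to control over communication channels \cite{TSM,TEM,KH}. Minimizing directed information subject to a performance requirement gives a lower bound on the capacity needed. The bound is attained by linear feedback codes for Gaussian sources under squared error \cite[Ch.~16]{LS}, \cite{TSM}, and in other cases where source, distortion, and channel are matched \cite{GRV,GC}. Digital constructions exceed it by a constant or a logarithmic term per sample \cite{KH,LiElGamal}, an overhead that grows without bound as the sampling rate increases. Outside the matched cases, optimal real-time feedback codes are typically described by dynamic programs on spaces of probability measures \cite{WV,AW}.

We show that no matching is needed on the channel
\begin{equation}\label{eq:channel}
dV_t=U_t\,dt+dB_t,\qquad V_0=0,
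\end{equation}
where $B$ is a standard Brownian motion, the output $V$ is fed back to the encoder, and the resource is the \emph{energy} $E\int U_t^2\,dt$. The results are as follows.
\begin{itemize}
\item Any causal policy can be replaced by this channel without changing the law of the closed loop. The least energy that does so is exactly twice the directed information (Theorem~\ref{th:energy}). No block coding or shared randomness is used.

\item For an arbitrary source, the least zero-delay distortion at energy $\Ec$ is the nonanticipative distortion--rate function at $\Ec/2$ (Theorem~\ref{th:source}). It is approached by codes with bounded inputs, finitely many channel uses, and delayed feedback. The same holds for the control of nonlinear diffusions (Theorem~\ref{th:control}).

\item For L\'evy sources we obtain the entire power--distortion tradeoff in single-letter form (Theorem~\ref{th:levy}). For Brownian motion we also find the power needed to keep the error in a given domain forever (Theorem~\ref{th:dirichlet}). For Markov chains we obtain a finite convex program that is exact at small distortions (Theorem~\ref{th:chain}).
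\end{itemize}

The building block is F\"ollmer's drift \cite{Follmer,Lehec}, which produces a prescribed law at an energy equal to twice a relative entropy. The closest earlier uses of this kind of idea known to us concern a fixed message or state. Turin \cite{Turin} designed energy-efficient sequential feedback signals for one bit. Braverman and Mao \cite{BM} showed that an energy cost of interactive protocols equals their external information cost up to constant factors. Morris and Strack \cite{MS} related sequential sampling to static information costs. Our converses for L\'evy sources and Markov chains use an entropy balance in the spirit of \cite{MWZ,KH}, and the matching codes use the coupling of Diaconis and Fill \cite{DF}.

Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:energy} proves the identity between energy and directed information, and Section~\ref{sec:zero} derives the zero-delay coding theorems. Sections~\ref{sec:levy} and~\ref{sec:chain} treat L\'evy sources and Markov chains. Section~\ref{sec:end} discusses the scope of the results.

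\section{Directed Information and Zero-Delay Codes}\label{sec:def}

Logarithms are natural, $\mu$ is Wiener measure, and $X_a^b=\{X_s: a\le s<b\}$. A reproduction or control process $Y$ always has c\`adl\`ag paths in a Polish space. For sequences,
\begin{equation}\label{eq:di}
I(X^n\to Y^n):=\sum_{i=1}^n I(X^i;Y_i|Y^{i-1})=\sum_{i=1}^n I(X_i;Y_i,\ldots,Y_n|X^{i-1},Y^{i-1}),
\end{equation}
and
\begin{equation}\label{eq:conservation}
I(X^n;Y^n)=I(X^n\to Y^n)+\sum_{i=1}^n I(Y^{i-1};X_i|X^{i-1}).
\end{equation}
These known identities (see \cite{WKP}) use only the chain rule, so they hold in $[0,\infty]$.

A partition $\tv$ with points $0=t_0<\cdots<t_n=T$ cuts a pair of processes into $n$ pairs of segments. Let $I_\tv(X_0^T\to Y_0^T)$ be the directed information \eqref{eq:di} between the segments. Following \cite{WKP}, set
\[
I(X_0^T\to Y_0^T):=\inf_\tv I_\tv(X_0^T\to Y_0^T).
\]
We call $Y$ \emph{nonanticipative} with respect to $X$ if $Y_0^t\to X_0^t\to X_t^T$ is a Markov chain for every $t$. In this case $I(X_0^T\to Y_0^T)=I(X_0^T;Y_0^T)$ \cite[Prop.~3]{WKP}.

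\begin{definition}
Let the source $X$ be independent of $B$. A \emph{zero-delay code} consists of a progressively measurable encoder $U_t=u_t(X_0^t,V_0^t)$, for which \eqref{eq:channel} determines $V_0^t$ as a function of $(X_0^t,B_0^t)$, and a decoder $Y_t=y_t(V_0^t)$.

The code is \emph{elementary} if $U$ is bounded and the following holds for some $\Delta>0$. On each interval $[k\Delta,(k+1)\Delta)$, the input is constant and depends on $V$ only through $(V_{j\Delta})_{j\le k-1}$, while the decoder uses only $(V_{j\Delta})_{j\le k}$.
\end{definition}

An elementary code is thus a code for the discrete-time Gaussian channel with delayed feedback. All our converses start from the following standard bound.

\begin{lemma}[\cite{Follmer,Lehec}]\label{lem:converse}
Let $B$ be a Brownian motion in a filtration $\{\mathcal F_t\}$, let $U$ be progressively measurable, and let $S$ be $\mathcal F_s$-measurable. Then, for $t>s$,
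\[
I(S;V_s^t|V_0^s)\le \frac12E\int_s^tU_r^2\,dr .
\]
\end{lemma}

Indeed, given $(S,V_0^s)$, the relative entropy of the law of the increments of $V$ with respect to $\mu$ is at most half the conditional energy \cite[Prop.~1]{Lehec}. The mean of this relative entropy is the mutual information above plus the corresponding mean relative entropy given $V_0^s$ alone.

\section{Directed Information and Minimum Energy}\label{sec:energy}

Let $(X_i,Y_i)_{i\ge1}$ be a finite or infinite random sequence with values in standard Borel spaces. Its law factors into an \emph{environment} $P(dx_i|x^{i-1},y^{i-1})$ and a \emph{policy} $P(dy_i|x^i,y^{i-1})$. We keep the environment and replace the policy by the channel.

Fix consecutive bounded time intervals $J_1,J_2,\ldots$ of positive length. In round $i$, the environment draws $X_i$ using fresh randomness independent of $B$. The encoder, which knows $X^i$ and has feedback, then uses the channel during $J_i$. Finally the decoder produces $Y_i$ as a function of the channel output so far. Such a scheme is an \emph{implementation} if the resulting sequence has exactly the given joint law.

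\begin{theorem}\label{th:energy}
Every implementation uses energy at least $2I(X^n\to Y^n)$ in its first $n$ rounds. If $I(X^n\to Y^n)<\infty$ for all $n$, there is an implementation that attains this bound for all $n$ simultaneously.

Consequently, for any two c\`adl\`ag processes in Polish spaces, the least energy $\Ec_\tv$ that implements their segments along $\tv$ satisfies
\begin{equation}\label{eq:energy}
\inf_\tv\Ec_\tv=2I(X_0^T\to Y_0^T).
\end{equation}
\end{theorem}

\begin{remarks}
\mbox{}
\begin{enumerate}
\item The environment may be any sampled plant, including a nonlinear, unstable, or partially observed one. The closed-loop laws attainable with energy $\Ec$ are exactly those with $I(X^n\to Y^n)\le\Ec/2$. Since the law is reproduced exactly, stability and almost sure constraints carry over on an infinite horizon.

\item The lengths of the $J_i$ play no role. In \eqref{eq:energy} the processes wait while the channel is used, but the total wait can be as short as desired. Section~\ref{sec:zero} removes the wait.

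\item The argument for Lemma~\ref{lem:converse} leaves a total slack of $D(P_V\|\mu)$. Hence the output of an optimal implementation is a Brownian motion, $E[U_t|V_0^t]=0$, and the energy equals the causal mean squared error in estimating $U$. In this sense Duncan's theorem has a converse: every finite directed information is an infimum of halved causal estimation errors in white noise.
\end{enumerate}
\end{remarks}

The proof uses a version of F\"ollmer's construction that proceeds one binary digit at a time. This form yields strong solutions without regularity assumptions. Its essential feature is that the decoder depends only on $Q$.

\begin{lemma}\label{lem:sim}
Let $Q$ be a law on a standard Borel space $\Yc$, and let $J$ be a bounded Borel set of times of positive measure.
\begin{enumerate}
\item There is a decoder, using the channel only on $J$, with the following property. For every $P$ with $D(P\|Q)<\infty$, some feedback encoder of energy $2D(P\|Q)$ makes the decoder output have law $P$. The construction is measurable in $(P,Q)$.
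\item Suppose that $\Yc$ is finite, $J$ is an interval, and $\eps>0$. Then there is an elementary such scheme which, for all $P\ll Q$, has energy at most $2D(P\|Q)+\eps$ and output law within $\eps$ of $P$ in total variation.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Put $\tau(t)=|J\cap[0,t]|/|J|$. Under the input $U_t=|J|^{-1/2}1_J(t)\tilde U_{\tau(t)}$, the process $\tilde V_{\tau(t)}=|J|^{-1/2}\int_0^t1_J\,dV$ is the output of a channel \eqref{eq:channel} on $[0,1]$ with input $\tilde U$. The two inputs have the same energy. So any set of positive measure can serve as $[0,1]$.

Suppose first that $\Yc=\{0,1\}$, with $P(1)=p$ and $Q(1)=q$. If $q\in\{0,1\}$, then $p=q$ and nothing is sent. Otherwise choose $a$ with $\Phi(-a)=q$, where $\Phi$ is the standard normal distribution function. The decoder outputs $1\{V_1>a\}$. For $t<1$ define
\[
g(t,v)=\frac pq\,\Phi\Big(\frac{v-a}{\sqrt{1-t}}\Big)+\frac{1-p}{1-q}\,\Phi\Big(\frac{a-v}{\sqrt{1-t}}\Big),
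\qquad U_t=\partial_v\log g(t,V_t).
\]
On each interval $[0,1-\eta]$ this drift is smooth and grows at most linearly in $v$. Thus \eqref{eq:channel} has a unique strong solution on $[0,1)$.

Under $\mu$, the process $g(t,V_t)$ is a bounded positive martingale starting at $1$. It converges to $p/q$ on $\{V_1>a\}$ and to $(1-p)/(1-q)$ on $\{V_1<a\}$. By Girsanov's theorem and uniqueness, $g(t,V_t)$ is the density of the law of the solution up to time $t$. It\^o's formula and bounded convergence give
\[
\frac12E\int_0^tU_s^2\,ds=E\log g(t,V_t)=E_\mu\big[g(t,V_t)\log g(t,V_t)\big]\longrightarrow D(P\|Q)
\]
as $t\uparrow1$. The solution therefore extends continuously to $t=1$, and its density is the limit of the martingale. Hence $\Pr\{V_1>a\}=p$.

In general, identify $\Yc$ with a Borel subset of $\{0,1\}^{\mathbb N}$ and split $J$ into consecutive pieces of positive measure. On the $j$th piece, run the binary scheme with $p$ and $q$ the conditional probabilities, under $P$ and $Q$, of the $j$th digit given the digits already decoded. The encoder knows those digits through feedback. The decoded sequence has law $P$. By the chain rule, the energy spent on the first $j$ digits is twice the relative entropy between their laws under $P$ and $Q$. This increases to $2D(P\|Q)$, which proves the first part.

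For the second part there are finitely many digits, which we send on pieces of equal length, and finitely many values of $q$. For $0<q<1$ the binary relative entropy is bounded and uniformly continuous in $p$. It is therefore enough to treat one digit, with $p$ rounded to a finite subset of $(0,1)$.

Switch the input off at time $1-\eta$. This does not increase the energy, and the probability of the digit $1$ tends to $p$ as $\eta\to0$. On $[0,1-\eta]\times\Rb$ the drift is now bounded and Lipschitz. Replace it on each cell of a grid of mesh $\Delta$ by its value at the start of the preceding cell, and by zero on the first cell. By Gr\"onwall's inequality, the output converges uniformly in probability as $\Delta\to0$. The energy converges because the inputs are bounded. The law of the digit converges because the limiting $V_1$ has no atom. Thus every sufficiently fine grid works.
\end{IEEEproof}

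\begin{IEEEproof}[Proof of Theorem~\ref{th:energy}]
In round $i$ apply Lemma~\ref{lem:sim} with
\[
P=P_{Y_i|X^i,Y^{i-1}},\qquad Q=P_{Y_i|Y^{i-1}}.
\]
The decoder knows $Q$, and the encoder knows both laws. By induction the joint law is correct, and round $i$ costs $2E\,D(P\|Q)=2I(X^i;Y_i|Y^{i-1})$.

Conversely, take any implementation and let $\mathsf V_i$ denote the increments of $V$ on $J_i$. Then $Y^i$ is a function of $\mathsf V^i$, and $I(X_i;\mathsf V^{i-1}|X^{i-1},Y^{i-1})=0$. Hence
\[
I(X_i;Y_i,\ldots,Y_n|X^{i-1},Y^{i-1})\le I(X_i;\mathsf V^n|X^{i-1},Y^{i-1})
=I(X_i;\mathsf V_i,\ldots,\mathsf V_n|X^{i-1},\mathsf V^{i-1}).
\]
Summing and using both forms of \eqref{eq:di} gives $I(X^n\to Y^n)\le\sum_iI(X^i;\mathsf V_i|\mathsf V^{i-1})$. By Lemma~\ref{lem:converse}, this is at most half the energy. Finally, $\Ec_\tv=2I_\tv(X_0^T\to Y_0^T)$ for every $\tv$, which gives \eqref{eq:energy}.
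\end{IEEEproof}

\section{Zero-Delay Communication and Control}\label{sec:zero}

\subsection{Arbitrary Sources}

Let $X_0^T$ be any process. We consider a jointly measurable distortion $c(X,y)$ between the source and a path $y$, of either of two types:
\begin{enumerate}
\item[(a)] $c$ is bounded, and continuous in $y$ under convergence in Lebesgue measure on $[0,T)$;
\item[(b)] $c(X,y)=\int_0^T|X_t-y_t|^r\,dt$, where $r\ge1$ and $X$ is a measurable $\Rb^d$-valued process with $E\int_0^T|X_t|^r\,dt<\infty$.
\end{enumerate}
The nonanticipative distortion--rate function is
\[
D_T(R)=\inf\big\{E\,c(X,Y): Y\text{ nonanticipative},\ I(X_0^T\to Y_0^T)\le R\big\}.
\]

\begin{theorem}\label{th:source}
For every $\Ec>0$, the infimum of $E\,c(X,Y)$ over zero-delay codes of energy at most $\Ec$ equals $D_T(\Ec/2)$. The infimum over elementary codes is the same.
\end{theorem}

No Markov, stationarity, or ergodicity assumption is made, and $T$ is fixed.

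\begin{IEEEproof}
The output of a code is nonanticipative, since $Y_0^t$ is a function of $(X_0^t,B)$. Lemma~\ref{lem:converse} gives $I(X_0^T;Y_0^T)\le I(X_0^T;V_0^T)\le\Ec/2$. This proves the converse.

For achievability, take a nonanticipative $Y$ with finite distortion and $I(X_0^T;Y_0^T)\le\Ec/2$. We modify it in steps, each of which changes the distortion arbitrarily little.

First replace $Y$ by a constant path on an independent event of small probability. This makes $I(X_0^T;Y_0^T)<\Ec/2$. In case (b), also project its values onto a large ball.

Next let $\delta=T/n$ and $A_i=\kappa(Y_{i\delta})$ for $0\le i\le n-3$, where $\kappa$ is a finite-valued quantizer. Let $Y'$ equal $A_i$ on $[(i+2)\delta,(i+3)\delta)$, and a constant on $[0,2\delta)$. Without the quantizer, $Y'_t\to Y_{t-}$ as $\delta\to0$, and $Y_{t-}=Y_t$ for almost every $t$. For fixed $\delta$, we may let $\kappa$ tend pointwise to the identity, staying within the ball in case (b). By dominated convergence, $E\,c(X,Y')$ can thus be made arbitrarily close to $E\,c(X,Y)$.

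Since $Y$ is nonanticipative, the conditional law $P_i$ of $A_i$ given $(X_0^T,A^{i-1})$ depends on the source only through $X_0^{(i+1)\delta}$. Let $Q_i$ be its conditional law given $A^{i-1}$, and choose versions with $P_i\ll Q_i$ everywhere. Then
\[
\sum_iE\,D(P_i\|Q_i)=I(X_0^T;A^{n-3})<\Ec/2 .
\]
During $[(i+1)\delta,(i+2)\delta)$, run the elementary scheme of Lemma~\ref{lem:sim} for $(P_i,Q_i)$, evaluated at the symbols already decoded. The decoder displays the result during the next interval. Only finitely many laws $Q_i$ occur, so one grid serves them all, and we obtain an elementary zero-delay code.

Given the source, the law of the decoded sequence is within $n\eps$ of that of $A^{n-3}$ in total variation. The divergences $D(P_i\|Q_i)$ are uniformly bounded. The largest value of $|c(X,\cdot)|$ over the finitely many possible output paths is integrable. Hence the energy is at most $2I(X_0^T;A^{n-3})+O(\eps)$ and the distortion is $E\,c(X,Y')+O(\eps)$. Taking $\eps$ small completes the proof.
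\end{IEEEproof}

\subsection{Controlled Diffusions}

Now let the decoder act on the process that the encoder observes:
\begin{equation}\label{eq:plant}
dX_t=b(X_t,Y_t)\,dt+dW_t,\qquad X_0=x_0\in\Rb^d .
\end{equation}
Here $W$ is a standard Brownian motion independent of $B$. The drift $b$ is continuous, Lipschitz in $x$ uniformly in $y$, and satisfies $\sup_{x,y,y'}|b(x,y)-b(x,y')|<\infty$. The cost $c(x,y)$ is a bounded functional of the two paths. It is jointly continuous under uniform convergence of $x$ and convergence in measure of $y$. A control is \emph{admissible} if it is nonanticipative with respect to $W$.

\begin{theorem}\label{th:control}
For $\Ec>0$, the infimum of $E\,c(X,Y)$ over encoders $U_t=u_t(X_0^t,V_0^t)$ of energy at most $\Ec$ and controllers $Y_t=y_t(V_0^t)$, for which the closed loop has a strong solution, equals
\[
\inf\big\{E\,c(X,Y): Y\text{ admissible},\ I(X_0^T\to Y_0^T)\le\Ec/2\big\}.
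\]
\end{theorem}

In this setting directed and mutual information differ, and the infimum over time partitions is essential. The next lemma identifies it.

\begin{lemma}\label{lem:loop}
Every admissible control satisfies $I(X_0^T\to Y_0^T)=I(W_0^T;Y_0^T)$.
\end{lemma}

\begin{IEEEproof}
Fix an action $y_*$, and put $\beta_t=b(X_t,Y_t)-b(X_t,y_*)$ and $\tilde X_t=W_t+\int_0^t\beta_s\,ds$. The paths $X_0^t$ and $\tilde X_0^t$ determine each other, so we may replace $X$ by $\tilde X$. The drift $\beta$ is bounded, and $W$ is a Brownian motion in the filtration of $(W,Y)$. Write $\|\beta\|^2=E\int_0^T|\beta_s|^2\,ds$, and define
\[
\hat\beta_s=E[\beta_s|\tilde X_0^s],\qquad
\beta^\tv_s=E[\beta_s|\tilde X_0^s,Y_0^{t_{i-1}}]\quad\text{for }t_{i-1}\le s<t_i .
\]
By the innovations theorem and Girsanov's formula \cite[Ch.~7]{LS}, the relative entropy of such a process with respect to $\mu$ is half the energy of its filtered drift. Thus $D(P_{\tilde X}\|\mu)=\frac12\|\hat\beta\|^2$. Applying the same formula on each cell, with and without conditioning on $Y_0^{t_{i-1}}$, gives
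\begin{equation}\label{eq:back}
\sum_iI\big(Y_0^{t_{i-1}};\tilde X_{t_{i-1}}^{t_i}\big|\tilde X_0^{t_{i-1}}\big)=\tfrac12\|\beta^\tv\|^2-\tfrac12\|\hat\beta\|^2 .
\end{equation}

The bijection $(w,y)\mapsto(\tilde x,y)$ carries $P_{W,Y}$ to $P_{\tilde X,Y}$. It carries $\mu\times P_Y$ to the equivalent measure with density
\[
\Gamma=\exp\Big(\int_0^T\beta\cdot d\tilde X-\frac12\int_0^T|\beta|^2\,ds\Big).
\]
Suppose that $P_{\tilde X,Y}\ll\mu\times P_Y$. Stochastic integrals are preserved by an absolutely continuous change of measure \cite[Ch.~II]{Protter}, so $E\log\Gamma=\frac12\|\beta\|^2$. Computing $D(P_{\tilde X,Y}\|\mu\times P_Y)$ in two ways yields
\begin{equation}\label{eq:twoways}
I(\tilde X_0^T;Y_0^T)+\tfrac12\|\hat\beta\|^2=I(W_0^T;Y_0^T)+\tfrac12\|\beta\|^2 .
\end{equation}
If absolute continuity fails, both sides of \eqref{eq:twoways} are infinite. Combining \eqref{eq:conservation}, \eqref{eq:back}, and \eqref{eq:twoways}, we get
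\[
I_\tv(X_0^T\to Y_0^T)=I(W_0^T;Y_0^T)+\tfrac12\|\beta-\beta^\tv\|^2 .
\]
Extend $\beta$ by zero to negative times. If the mesh of $\tv$ is less than $\eta$, then $\beta_{s-\eta}$ is a function of the variables on which $\beta^\tv_s$ is conditioned. Hence $\|\beta-\beta^\tv\|\le\|\beta-\beta_{\cdot-\eta}\|$, which tends to zero with $\eta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:control}]
The encoder knows $Y_0^t$ through feedback. Given $Y_0^t$, the paths $X_0^t$ and $W_0^t$ determine each other through \eqref{eq:plant}. Closed-loop codes are therefore the same as zero-delay codes for the source $W$. For fixed $W$, Gr\"onwall's inequality shows that $X$ converges uniformly when $Y$ converges in measure. So the cost, as a function of $(W,Y)$, is of type (a). Apply Theorem~\ref{th:source} to $W$ and use Lemma~\ref{lem:loop}.
\end{IEEEproof}

\section{Sources with Independent Increments}\label{sec:levy}

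\subsection{Characterization of the Power--Distortion Tradeoff}

For a code on $[0,\infty)$, the \emph{power} is $\limsup_{T\to\infty}T^{-1}E\int_0^TU_t^2\,dt$. The average distortion is defined in the same way. A pair $(P,D)$ is \emph{achievable} if, for every $\eps>0$, some zero-delay code has power at most $P+\eps$ and average distortion at most $D+\eps$.

Let $X$ be a L\'evy process in $\Rb^d$ with $X_0=0$ and $E|X_1|^r<\infty$ for some $r\ge1$. The distortion at time $t$ is $\rho(X_t-Y_t)$. We assume that $\rho\ge0$ is continuous, tends to infinity at infinity, and satisfies $\rho(x+z)\le C(1+\rho(x)+|z|^r)$. For a law $\nu$ on $\Rb^d$, let $N\sim\nu$ be independent of $X$ and set
\[
\phi_\delta(\nu)=I(X_\delta;X_\delta+N),\qquad \Ic(\nu)=\sup_{\delta>0}\frac{\phi_\delta(\nu)}{\delta}.
\]
Both functionals are convex and weakly lower semicontinuous, by the corresponding properties of mutual information.

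\begin{theorem}\label{th:levy}
The pair $(P,D)$ is achievable if and only if some law $\nu$ satisfies
\[
2\Ic(\nu)\le P\quad\text{and}\quad\int\rho\,d\nu\le D .
\]
The condition is necessary even if $\rho\colon\Rb^d\to[0,\infty]$ is only assumed to have compact sublevel sets.
\end{theorem}

\begin{IEEEproof}[Proof of the converse]
Take a code with power at most $P'$ and distortion at most $D'$. Let $\nu_t$ be the law of $X_t-Y_t$. Let $\xi$ be an independent Gaussian vector with law $\gamma_\eta=\mathrm N(0,\eta I)$, and put
\[
H(t)=h(X_t+\xi\,|\,V_0^t).
\]
Then $h(\xi)\le H(t)\le h(X_t+\xi)=O(\log(2+t))$, because $E|X_t|=O(1+t)$.

The increment $Z=X_{t+\delta}-X_t$ is independent of $(X_t,\xi,V_0^t)$, and $Y_t$ is a function of $V_0^t$. Therefore
\[
h(X_{t+\delta}+\xi\,|\,V_0^t)-H(t)=I(Z;X_{t+\delta}+\xi,V_0^t)\ge\phi_\delta(\nu_t*\gamma_\eta).
\]
On the other hand, Lemma~\ref{lem:converse} gives
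\[
h(X_{t+\delta}+\xi\,|\,V_0^t)-H(t+\delta)\le\frac12E\int_t^{t+\delta}U_s^2\,ds .
\]
Subtracting, we obtain
\begin{equation}\label{eq:balance}
\phi_\delta(\nu_t*\gamma_\eta)\le H(t+\delta)-H(t)+\frac12E\int_t^{t+\delta}U_s^2\,ds .
\end{equation}
Sum \eqref{eq:balance} over $t=s+k\delta$, $0\le k<n$, and average over $s\in[0,\delta)$. With $\bar\nu_T=T^{-1}\int_0^T\nu_t\,dt$, convexity yields
\[
\phi_\delta(\bar\nu_{n\delta}*\gamma_\eta)\le\delta P'/2+o(1)\quad\text{as }n\to\infty .
\]

The distortion bound makes the laws $\bar\nu_T$ tight as $T\to\infty$. Any limit point $\nu$ satisfies $\int\rho\,d\nu\le D'$. For each $\delta$, it is also a limit point of $\bar\nu_{n\delta}$, since rounding $T$ to a multiple of $\delta$ changes $\bar\nu_T$ by $O(1/T)$ in total variation. Lower semicontinuity, first in $n$ and then as $\eta\to0$, gives $\phi_\delta(\nu)\le\delta P'/2$. Hence $2\Ic(\nu)\le P'$. Finally, let $(P',D')\downarrow(P,D)$ and take one more limit point.
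\end{IEEEproof}

\begin{IEEEproof}[Proof of achievability]
Fix $\nu$ and $\delta$. We construct estimates $\Xi_k$ such that $N_k=X_{k\delta}-\Xi_k$ has law $\nu$. The estimate $\Xi_k$ is a function of the channel noise and of the source up to time $k\delta$. It is delivered by Lemma~\ref{lem:sim} during $[k\delta,(k+1)\delta)$. To start, deliver $\Xi_0$ with $-\Xi_0\sim\nu$, which costs no energy.

Let $K(\cdot|s)$ be the conditional law of $X_\delta$ given $X_\delta+N=s$. Once $\Xi_k$ has been delivered, the encoder forms
\[
S=X_{(k+1)\delta}-\Xi_k=N_k+(X_{(k+1)\delta}-X_{k\delta}).
\]
It can do so because $X$ almost surely has no jump at a fixed time. The variable $S$ has the law of $X_\delta+N$. The encoder delivers $G\sim K(\cdot|S)$, with $Q$ the law of $X_\delta$, and both ends set $\Xi_{k+1}=\Xi_k+G$.

The pair $(G,S)$ has the law of $(X_\delta,X_\delta+N)$. Thus $N_{k+1}=S-G$ has law $\nu$, and the step costs energy $2\phi_\delta(\nu)$. The power is at most $2\Ic(\nu)$.

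Let $Y_t=\Xi_k$ on $[(k+1)\delta,(k+2)\delta)$, and let $Y$ be constant on $[0,\delta)$. At each time $t\ge\delta$ the error has the law of $N+X_u$ for some $u\le2\delta$. Since $E\sup_{u\le1}|X_u|^r<\infty$, dominated convergence gives $E\rho(N+X_u)\to E\rho(N)$ as $u\to0$. Letting $\delta\to0$ completes the proof.
\end{IEEEproof}

\subsection{Evaluation for Brownian Motion}

For the rest of this section let $X=\sigma W$, where $W$ is a standard Brownian motion in $\Rb^d$. The Fisher information of a law $\nu$ is
\[
\mathsf J(\nu)=\sup_{f\in C_c^\infty(\Rb^d;\Rb^d)}\int\big(2\operatorname{div}f-|f|^2\big)\,d\nu .
\]
It equals $4\int|\nabla\psi|^2$ if $\nu$ has density $\psi^2$ with $\psi\in H^1(\Rb^d)$, and is infinite otherwise.

\begin{proposition}\label{prop:fisher}
We have $2\Ic(\nu)=\sigma^2\mathsf J(\nu)$. Hence, for every $\lambda>0$, the minimum of $P+\lambda D$ over achievable pairs is
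\begin{equation}\label{eq:schrodinger}
\min_{\|\psi\|_2=1}\int\big(4\sigma^2|\nabla\psi|^2+\lambda\rho\,\psi^2\big)\,dx,
\end{equation}
the lowest eigenvalue of the operator $-4\sigma^2\nabla^2+\lambda\rho$.
\end{proposition}

\begin{IEEEproof}
Let $S=X_\delta+N$. The exponential of $X_\delta\cdot f(S)-\sigma^2\delta|f(S)|^2/2$ has mean one under the product of the marginals of $X_\delta$ and $S$. The Donsker--Varadhan inequality and Gaussian integration by parts therefore give
\[
\phi_\delta(\nu)\ge\frac{\sigma^2\delta}{2}\,E\big[2\operatorname{div}f(S)-|f(S)|^2\big].
\]
Divide by $\delta$, let $\delta\to0$, and optimize over $f$. This shows that $2\Ic(\nu)\ge\sigma^2\mathsf J(\nu)$.

For the reverse inequality, suppose that $\mathsf J(\nu)<\infty$. If $\nu$ has compact support, de Bruijn's identity and the decrease of Fisher information under convolution give
\[
\phi_\delta(\nu)=h(N+X_\delta)-h(N)=\frac{\sigma^2}{2}\int_0^\delta\mathsf J(\nu*\gamma_{\sigma^2u})\,du\le\frac{\sigma^2\delta}{2}\mathsf J(\nu).
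\]
In general, approximate $\psi$ in $H^1$ by normalized functions of compact support and use the lower semicontinuity of $\phi_\delta$. Formula \eqref{eq:schrodinger} now follows from Theorem~\ref{th:levy}.
\end{IEEEproof}

The optimal error laws thus minimize Fisher information, as do the least favorable laws of robust statistics \cite[Ch.~4]{Huber}. In one dimension they can be produced by a simple time-invariant code.

\begin{proposition}\label{prop:score}
Let $d=1$. Suppose that $\mathsf J(\nu)<\infty$ and that $\nu$ has a density $p$ which is positive and $C^2$ on an open interval containing $0$, and zero elsewhere. Then the code
\begin{equation}\label{eq:score}
U_t=-\sigma(\log p)'(X_t-Y_t),\qquad Y_t=\sigma V_t
\end{equation}
has power $\sigma^2\mathsf J(\nu)$ and average distortion $\int\rho\,d\nu$. Its error never leaves the interval.
\end{proposition}

\begin{IEEEproof}
The error $N_t=X_t-Y_t$ solves
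\[
dN_t=\sigma^2(\log p)'(N_t)\,dt+\sigma\,d(W_t-B_t).
\]
The drift is locally Lipschitz, the scale density is $1/p$, and the speed density is proportional to $p$. At a finite endpoint $e$, the Cauchy--Schwarz inequality gives $p(x)\le|x-e|\,\mathsf J(\nu)/4$, so $\int dx/p$ diverges there. At an infinite endpoint it diverges because $p$ is integrable. Hence the strong solution never exits and is positive recurrent with invariant law $\nu$ \cite[Sec.~5.5]{KS}. The renewal--reward theorem, applied to cycles starting at $0$, gives the two long-run averages.
\end{IEEEproof}

\begin{example}
Let $d=1$. For $\rho(x)=x^2$ the ground state is Gaussian, \eqref{eq:score} is linear, and we recover the classical tradeoff $P=\sigma^2/D$.

For $\rho(x)=|x|$ the ground state is a dilation of $\mathrm{Ai}(|x|-e_0)$, where $-e_0\approx-1.0188$ is the first zero of $\mathrm{Ai}'$. Stationarity under dilation shows that this function, once normalized, has $\int\psi'^2=e_0/3$ and $\int|x|\psi^2=2e_0/3$. Hence
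\[
P=\frac{16e_0^3}{27}\,\frac{\sigma^2}{D^2},
\]
and the optimal encoder \eqref{eq:score} is nonlinear.
\end{example}

\subsection{Errors That Never Exceed a Tolerance}

Let $\Omega\subset\Rb^d$ be a bounded domain with Lipschitz boundary. Let $\lambda_1(\Omega)$ be the lowest eigenvalue of $-\nabla^2$ on $\Omega$ with Dirichlet boundary conditions.

\begin{theorem}\label{th:dirichlet}
Over the scalar channel \eqref{eq:channel}, the infimum of the power of zero-delay codes satisfying
\[
\Pr\{X_t-Y_t\in\Omega\text{ for all }t\ge0\}=1
\]
equals $4\sigma^2\lambda_1(\Omega)$.
\end{theorem}

For $\Omega=(-a,a)$ this power is $\pi^2\sigma^2/a^2$. By Proposition~\ref{prop:score} it is attained by
\[
U_t=\frac{\pi\sigma}{a}\tan\frac{\pi(X_t-Y_t)}{2a},\qquad Y_t=\sigma V_t .
\]

\begin{IEEEproof}
Apply the converse of Theorem~\ref{th:levy} with $\rho=0$ on $\overline\Omega$ and $\rho=\infty$ elsewhere. By Proposition~\ref{prop:fisher}, the power is at least $4\sigma^2\int|\nabla\psi|^2$ for some normalized $\psi\in H^1(\Rb^d)$ that vanishes outside $\overline\Omega$. Such a $\psi$ belongs to $H_0^1(\Omega)$, which gives the lower bound.

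For the upper bound, take a normalized $\psi\in C_c^\infty(\Omega)$ with $\int|\nabla\psi|^2$ close to $\lambda_1(\Omega)$, and let $\nu$ have density $\psi^2$. Choose $\eps>0$ so that the support of $\nu$ is at distance more than $6\sqrt d\,\eps$ from the complement of $\Omega$.

Partition the time axis into Borel sets $E_0,E_1,\ldots$, each meeting every interval in positive measure. Such sets are obtained by placing disjoint fat Cantor sets, one for each index, inside each rational interval. Lemma~\ref{lem:sim} lets us use these sets as separate channels with independent noises.

On $E_0$, run the scheme from the proof of Theorem~\ref{th:levy}, with period $\delta$. On $[0,\delta)$ let its output be $-x_*$ for some $x_*$ in the support of $\nu$. Put
\[
\delta_j=2^{-j}\delta,\qquad \eps_j=2^{-j/4}\eps,\qquad s_j(t)=\delta_j\big(\lfloor t/\delta_j\rfloor-1\big)^+ .
\]
At time $t$ this scheme estimates $X_{s_0(t)}$ with an error in the support of $\nu$. It remains to describe $X_t-X_{s_0(t)}$.

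For each $j\ge1$ and each cell $[k\delta_j,(k+1)\delta_j)$, round the increment of $X$ over the cell to the nearest point of $\eps_j\mathbb Z^d$. Deliver the rounded value on $E_j$ during the next cell of the same length. To do so, apply Lemma~\ref{lem:sim} with $P$ a point mass and $Q$ the law of the rounded value. The delivery is error-free, and its energy is twice the entropy of $Q$.

A centered Gaussian variable of variance $v\le1$, rounded to the nearest integer, has entropy at most $Ce^{-1/(16v)}$. This follows from the Gaussian tail bound, using $-p\log p\le\sqrt p$ for the nonzero values and $-p\log p\le1-p$ for zero. For small $\delta$, the additional power is therefore at most
\[
\sum_{j\ge1}\frac{2Cd}{\delta_j}\exp\Big(-\frac{2^{j/2}\eps^2}{16\sigma^2\delta}\Big),
\]
which tends to zero with $\delta$.

We have $s_j(t)\uparrow t$. For $j\ge1$, the interval $[s_{j-1}(t),s_j(t))$ consists of at most two cells of level $j$, and their rounded increments have been delivered by time $t$. The decoder adds all these rounded increments to its estimate of $X_{s_0(t)}$. By the Borel--Cantelli lemma, only finitely many rounded increments are nonzero in any bounded time interval, so $Y$ is c\`adl\`ag.

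Since $X$ is continuous, the true increments sum to $X_t-X_{s_0(t)}$. The total rounding error is at most $\sqrt d\sum_{j\ge1}\eps_j<6\sqrt d\,\eps$. Hence $X_t-Y_t\in\Omega$ for all $t$. The total power is at most $4\sigma^2\int|\nabla\psi|^2+o(1)$ as $\delta\to0$.
\end{IEEEproof}

\section{Example: Tracking a Markov Chain}\label{sec:chain}

Let $X$ be a stationary finite-state Markov chain with marginal law $p$ and generator $L$, where $L(x,x')>0$ for all $x\ne x'$. The distortion is $1\{X_t\ne Y_t\}$. Let $P^*(D)$ be the least $P$ for which $(P,D)$ is achievable. For a test channel $K$ from the state space to itself, with rows $K_x$, define
\[
\Ic(K)=\sum_{x\ne x'}p(x)L(x,x')\,D(K_x\|K_{x'}).
\]

\begin{theorem}\label{th:chain}
For every $D>0$,
\begin{equation}\label{eq:chain}
P^*(D)\ge2\min\Big\{\Ic(K):\sum_xp(x)\big(1-K_x(x)\big)\le D\Big\}.
\end{equation}
Equality holds if, for some minimizer, the backward channel $\Lambda(y,x)=\Pr\{X=x|Y=y\}$ is invertible and $M=\Lambda L\Lambda^{-1}$ has nonnegative off-diagonal entries. In particular, equality holds for all $D$ in some interval $(0,D_0]$.
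\end{theorem}

\begin{IEEEproof}
Let $Y$ be drawn from $X_0$ through $K$, and put
\[
\phi_\delta(K)=I(X_0;Y|X_\delta)=H(X_\delta|Y)-H(X_0|Y)=H(Y|X_\delta)-H(Y|X_0).
\]
The first expression shows that $\phi_\delta$ is convex and continuous in $K$. Differentiating the last one gives $\phi_\delta(K)/\delta\to\Ic(K)\in[0,\infty]$ as $\delta\to0$.

For any code, let $K^t$ be the conditional law of $Y_t$ given $X_t$. Since $V_0^t\to X_t\to X_{t+\delta}$ is a Markov chain and $X$ is stationary,
\[
H(X_{t+\delta}|V_0^t)-H(X_t|V_0^t)=I(X_t;V_0^t|X_{t+\delta})\ge\phi_\delta(K^t).
\]
Thus \eqref{eq:balance} holds with $\phi_\delta(K^t)$ on the left and with the bounded function $H(t)=H(X_t|V_0^t)$. Averaging as before, any limit point $K$ of the time averages of $K^t$ has distortion at most that of the code, and $2\phi_\delta(K)/\delta$ is at most its power. Letting $\delta\to0$ and using the lower semicontinuity of $\Ic$ proves \eqref{eq:chain}.

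For achievability, let $m$ be the law of $Y$, so that $m\Lambda=p$. The rows of $M$ sum to zero, so $M$ is a generator. Moreover, $mM=0$ and $\Lambda e^{\delta L}=e^{\delta M}\Lambda$. Consider the law
\begin{equation}\label{eq:triple}
m(y)\,e^{\delta M}(y,y')\,\Lambda(y',x).
\end{equation}
Its $(y',x)$-marginal is $m(y')\Lambda(y',x)$, and its $(y,x)$-marginal is $m(y)(\Lambda e^{\delta L})(y,x)$.

Deliver $\Xi_0\sim K_{X_0}$ during $[0,\delta)$. Suppose that $(\Xi_k,X_{k\delta})$ has law $m(y)\Lambda(y,x)$. Then the law of $(\Xi_k,X_{(k+1)\delta})$ is the $(y,x)$-marginal of \eqref{eq:triple}. Deliver $\Xi_{k+1}$ from the conditional law of $y'$ given $(y,x)$, with $Q=e^{\delta M}(\Xi_k,\cdot)$. This preserves the induction hypothesis and costs
\[
2I(X_{(k+1)\delta};\Xi_{k+1}|\Xi_k)=2\big[H(X_\delta|Y)-H(X_0|Y)\big]=2\phi_\delta(K).
\]
Displaying $\Xi_k$ on $[(k+1)\delta,(k+2)\delta)$ gives distortion at most $D+O(\delta)$, and the power tends to $2\Ic(K)$ as $\delta\to0$.

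Finally, as $D\to0$, the matrix $\Lambda$ tends to the identity uniformly over feasible $K$. Hence $M\to L$, whose off-diagonal entries are positive.
\end{IEEEproof}

\begin{example}
Consider the random telegraph signal with switching rate $\alpha$. By convexity and symmetry, a binary symmetric $K$ attains the minimum in \eqref{eq:chain}. Its backward channel commutes with $L$, so $M=L$. For all $0<D<1/2$,
\[
P^*(D)=2\alpha(1-2D)\log\frac{1-D}{D}.
\]
\end{example}

\section{Concluding Remarks}\label{sec:end}

On the white Gaussian channel with feedback, a causal task costs two units of energy per nat of directed information. This turns the nonanticipative rate--distortion bound into a coding theorem with zero delay. It also leads to exact tradeoffs for non-Gaussian sources and non-quadratic criteria.

The results concern expected energy and noiseless feedback. The elementary codes of Theorem~\ref{th:source} have finite amplitude and sampling rate, but both may have to grow as the optimum is approached. Some such feature is unavoidable. On a Poisson channel with intensity at most $A$, for instance, no event occurs in a unit interval with probability at least $e^{-A}$, whatever the source does. The guarantee of Theorem~\ref{th:dirichlet} is then impossible, however large the capacity. We have not determined the loss caused by a fixed peak constraint, a fixed bandwidth, or a fixed feedback delay.

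\begin{thebibliography}{99}
\bibitem{Massey} J.~L. Massey, ``Causality, feedback and directed information,'' in \emph{Proc. Int. Symp. Inf. Theory Appl.}, 1990.
\bibitem{Tsur} D.~Tsur, O.~Sabag, N.~Kashyap, H.~Permuter, and G.~Kramer, ``Directed information: Estimation, optimization and applications in communications and causality,'' arXiv:2602.09711, 2026.
\bibitem{WKP} T.~Weissman, Y.-H. Kim, and H.~H. Permuter, ``Directed information, causal estimation, and communication in continuous time,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1109.0351.
\bibitem{Duncan} T.~E. Duncan, ``On the calculation of mutual information,'' \emph{SIAM J. Appl. Math.}, vol.~19, 1970.
\bibitem{KZZ} T.~T. Kadota, M.~Zakai, and J.~Ziv, ``Mutual information of the white Gaussian channel with and without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~17, 1971.
\bibitem{LiuHan} X.~Liu and G.~Han, ``On continuous-time Gaussian channels,'' arXiv:1704.02569, 2017.
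\bibitem{SuHanShamai} J.~Su, G.~Han, and S.~Shamai, ``Feedback capacity of the continuous-time ARMA(1,1) Gaussian channel,'' arXiv:2302.13073, 2023.
\bibitem{GP} A.~K. Gorbunov and M.~S. Pinsker, ``Nonanticipatory and prognostic epsilon entropies and message generation rates,'' \emph{Probl. Inf. Transm.}, vol.~9, 1973.
\bibitem{TSM} S.~Tatikonda, A.~Sahai, and S.~Mitter, ``Stochastic linear control over a communication channel,'' \emph{IEEE Trans. Autom. Control}, vol.~49, 2004.
\bibitem{TEM} T.~Tanaka, P.~Mohajerin Esfahani, and S.~K. Mitter, ``LQG control with minimum directed information: Semidefinite programming approach,'' \emph{IEEE Trans. Autom. Control}, vol.~63, 2018.
\bibitem{KH} V.~Kostina and B.~Hassibi, ``Rate-cost tradeoffs in control,'' \emph{IEEE Trans. Autom. Control}, vol.~64, 2019.
\bibitem{LS} R.~S. Liptser and A.~N. Shiryaev, \emph{Statistics of Random Processes}, vols.~I and II, 2nd ed. Springer, 2001.
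\bibitem{GRV} M.~Gastpar, B.~Rimoldi, and M.~Vetterli, ``To code, or not to code: Lossy source--channel communication revisited,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{GC} S.~K. Gorantla and T.~P. Coleman, ``Information-theoretic viewpoints on optimal causal coding-decoding problems,'' preprint, 2011.
\bibitem{LiElGamal} C.~T. Li and A.~El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{WV} J.~C. Walrand and P.~Varaiya, ``Optimal causal coding-decoding problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.
\bibitem{AW} H.~Asnani and T.~Weissman, ``Real-time coding with limited lookahead,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Follmer} H.~F\"ollmer, ``An entropy approach to the time reversal of diffusion processes,'' in \emph{Stochastic Differential Systems}. Springer, 1985.
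\bibitem{Lehec} J.~Lehec, ``Representation formula for the entropy and functional inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~49, 2013.
\bibitem{Turin} G.~L. Turin, ``Signal design for sequential detection systems with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, 1965.
\bibitem{BM} M.~Braverman and J.~Mao, ``Simulating noisy channel interaction,'' in \emph{Proc. Innovations in Theoretical Computer Science}, 2015.
\bibitem{MS} S.~Morris and P.~Strack, ``The Wald problem and the relation of sequential sampling and ex-ante information costs,'' working paper, 2019.
\bibitem{MWZ} E.~Mayer-Wolf and M.~Zakai, ``On a formula relating the Shannon information to the Fisher information for the filtering problem,'' in \emph{Filtering and Control of Random Processes}. Springer, 1984.
\bibitem{DF} P.~Diaconis and J.~A. Fill, ``Strong stationary times via a new form of duality,'' \emph{Ann. Probab.}, vol.~18, 1990.
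\bibitem{Protter} P.~E. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.
\bibitem{Huber} P.~J. Huber and E.~M. Ronchetti, \emph{Robust Statistics}, 2nd ed. Wiley, 2009.
\bibitem{KS} I.~Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.
\end{thebibliography}

\end{document}
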